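\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0.3ex,parsep=0ex}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue!60!black,citecolor=black]{hyperref}
\renewcommand{\baselinestretch}{1.1}

\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\utw}{utw}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
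\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\begin{document}
\title{\bf The Underlying Treewidth of a Minor-Closed Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every proper minor-closed class $\GG$, we determine the least integer $u$ such that each graph $G\in\GG$ is contained in $H\boxtimes K_p$, where $H$ has treewidth at most $u$ and $p$ depends only on $\GG$ and the treewidth of $G$. The only obstructions are the graphs generated by two simple operations. This solves a problem left open by Campbell et al.\ and by Illingworth, Scott and Wood. It also proves, for every minor-closed class that excludes a planar graph, the formula for the clustered chromatic number conjectured by Norin, Scott, Seymour and Wood.
\end{abstract}

\section{\Large Introduction}
\label{Introduction}

Robertson and Seymour~\cite{RS} proved that the $X$-minor-free graphs have bounded treewidth if and only if $X$ is planar. The bound has to grow with $|V(X)|$, but much of this growth can be moved into a blow-up factor. For example, Dujmovi\'c, Hickingbotham, Joret, Micek, Morin and Wood~\cite{Tree} showed that graphs excluding a fixed tree of radius $h$ as a minor are contained in products $H\boxtimes K_p$, where $p$ is a constant and $H$ has pathwidth at most $2h-1$. For a general graph class $\GG$, Campbell et al.~\cite{UTW} defined the \defn{underlying treewidth} $\utw(\GG)$ to be the least $u$ for which there is a function $f$ such that every $G\in\GG$ is contained in $H\boxtimes K_{f(\tw(G))}$ for some graph $H$ with $\tw(H)\leq u$.

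Let $\GG_X$ be the class of $X$-minor-free graphs. Campbell et al.~\cite{UTW} and Illingworth, Scott and Wood~\cite{ISW} found $\utw(\GG_X)$ when $X$ is complete or complete bipartite. Its value for an arbitrary graph $X$ is one of the main problems left open by these two papers (see~\cite{Grid}). Dujmovi\'c et al.~\cite{Grid} tied it to the treedepth of $X$ by proving that
\begin{equation}
\label{Gap}
\td(X)-2\leq \utw(\GG_X)\leq 2^{\td(X)+1}-4.
\end{equation}
We find the exact value, for $\GG_X$ and for every other proper minor-closed class.

The answer is expressed in terms of the following graphs. A \defn{word} is a finite sequence of the letters $1$ and $2$, and is non-empty unless stated otherwise. The \defn{weight} $\wt{w}$ of a word $w$ is the sum of its letters. Let $c\in\NN$. For the empty word $w$, let $\Gamma_{w,c}$ be the graph with no vertices. Then define recursively:
\begin{itemize}
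\item $\Gamma_{1w,c}$ consists of one vertex, and $c$ disjoint copies of $\Gamma_{w,c}$ complete to that vertex;
\item $\Gamma_{2w,c}$ consists of a path with $c$ edges and, for each edge $xy$ of this path, $c$ new disjoint copies of $\Gamma_{w,c}$ complete to $\{x,y\}$.
\end{itemize}
The initial vertex or path is the \defn{spine}. So $\Gamma_{1,c}=K_1$, while $\Gamma_{2,c}$ is a path and $\Gamma_{11,c}$ is a star. By induction, $\Gamma_{w,c}$ has a clique of size $\wt{w}$ and has treewidth $\wt{w}-1$. For a proper minor-closed class $\GG$ (always assumed to contain $K_1$), let
\[
\lambda(\GG):=\max\{\wt{w} : \Gamma_{w,c}\in\GG \text{ for every } c\in\NN\}.
\]
The maximum exists because some complete graph is not in $\GG$.

\begin{thm}
\label{Main}
Every proper minor-closed class $\GG$ has underlying treewidth $\lambda(\GG)-1$.
\end{thm}

The content of Theorem~\ref{Main} is the upper bound. The graphs $\Gamma_{w,c}$ are, up to the choice of multiplicities, those of Norin, Scott, Seymour and Wood~\cite{NSSW}, and the lower bound comes from the following known property (see also~\cite{Tree}).

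\begin{prop}
\label{LowerBound}
For every word $w$ and $p\in\NN$, if the vertices of $\Gamma_{w,2p}$ are partitioned into parts of size at most $p$, then some clique of $\Gamma_{w,2p}$ meets $\wt{w}$ distinct parts.
\end{prop}

For a single excluded minor, Theorem~\ref{Main} replaces the inequalities in \eqref{Gap} by a formula.

\begin{thm}
\label{OneMinor}
For every graph $X$ with $n\geq 2$ vertices,
\[
\utw(\GG_X)=\max\{\wt{w} : X \text{ is not contained in } \Gamma_{w,n}\}-1.
\]
\end{thm}

Only words of weight less than $n$ can occur here, so $\utw(\GG_X)$ is computable from $X$. We give one application. Let $K_a\vee T$ be the graph obtained from $T$ by adding $a$ dominant vertices, and let $T_{h,3}$ be the complete ternary tree of radius $h$.

\begin{cor}
\label{ApexTree}
For every integer $a\geq 0$ and every tree $T$ of radius $h\geq 1$, we have $\utw(\GG_{K_a\vee T})\leq 2h+a-1$, with equality if $T$ contains $T_{h,3}$.
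\end{cor}

Since $K_1\vee T$ is planar, the case $a=1$ says that graphs excluding this apex-tree are contained in $H\boxtimes K_p$ with $\tw(H)\leq 2h$ and $p$ constant. Claus, Joret and Rambaud~\cite{CJR} recently obtained $\tw(H)\leq 4h-1$, with a much smaller $p$, which located the optimum to within a factor of $2$.

Theorem~\ref{Main} also has consequences for colouring. The \defn{clustered chromatic number} $\chi_\star(\GG)$ is the least $k$ such that, for some $p$, every graph in $\GG$ has a vertex $k$-colouring whose monochromatic components have at most $p$ vertices. Norin et al.~\cite{NSSW} conjectured a formula for the clustered chromatic number of an arbitrary proper minor-closed class. In our notation it reads $\chi_\star(\GG)=\lambda(\GG)$. They proved it when $\lambda(\GG)\leq 2$, and Campbell et al.~\cite{UTW} deduced the corresponding cases of Theorem~\ref{Main}. The conjecture is also known for classes of bounded treedepth~\cite{NSW} and for $K_t$-minor-free graphs~\cite{DEMW}. For classes of bounded treewidth, a theorem of Liu~\cite{Liu} determines $\chi_\star(\GG)$ to within a factor of $2$. We prove the conjecture for all these classes of bounded treewidth, and in full for three colours.

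\begin{cor}
\label{Colouring}
Let $\GG$ be a proper minor-closed class.
\begin{enumerate}[\textnormal{(}a\textnormal{)}]
\item $\chi_\star(\GG)\geq\lambda(\GG)=\utw(\GG)+1$, with equality if some planar graph is not in $\GG$.
\item $\chi_\star(\GG)\leq 3$ if and only if, for some $c\in\NN$, none of the five graphs $\Gamma_{1111,c}$, $\Gamma_{112,c}$, $\Gamma_{121,c}$, $\Gamma_{211,c}$, $\Gamma_{22,c}$ is in $\GG$.
\end{enumerate}
\end{cor}

We do not settle the colouring conjecture for classes that contain every planar graph. Also, our function $f$ grows very quickly, whereas the upper bound in \eqref{Gap} holds with a linear function.

The proof starts from the main idea of~\cite{Tree}. A partition is grown away from a root. The connected subgraphs attached to the root either have a large packing, which gives an excluded minor, or are hit by a few bags of a tree-decomposition; the hitting set is then the next part, and takes over from the root. Illingworth et al.~\cite{ISW} use such an argument with several roots. In our setting a large packing need not give an excluded minor, so we have to look ahead. We record in advance which vertex sets have many copies of $\Gamma_{w,c}$ attached to them, and allow such a set to meet at most $\lambda(\GG)-\wt{w}$ parts. The labelled hyperedges of Liu~\cite{Liu} play a similar role in defective colouring. The main new point is that the sets that have reached their limit form connected clusters of bounded size, because a large cluster contains a large star or a long path. These two outcomes correspond to the letters $1$ and $2$.

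\section{\Large Background}
\label{Background}

Graphs are finite and simple, and $\NN=\{1,2,\dots\}$. A graph is \defn{contained} in $G$ if it is isomorphic to a subgraph of $G$. A \defn{connected set} in $G$ is a non-empty vertex set that induces a connected subgraph. For $A\subseteq V(G)$, let $N_G(A)$ be the set of vertices outside $A$ with a neighbour in $A$. Two disjoint sets are \defn{adjacent} if some edge joins them. A \defn{model} of $X$ in $G$ assigns pairwise disjoint connected sets, called \defn{branch sets}, to the vertices of $X$, so that adjacent vertices receive adjacent sets. If there is such a model, then $X$ is a \defn{minor} of $G$.

A \defn{tree-decomposition} of $G$ assigns a \defn{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that the ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. It follows that the nodes whose bags meet any given connected set form a subtree. The \defn{treewidth} $\tw(G)$ is the least $k$ such that $G$ has a tree-decomposition with bags of size at most $k+1$. It does not increase when taking minors.

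We need three elementary lemmas. When all the families are equal, the first is the packing-or-hitting lemma used in~\cite{ISW,Tree}, which goes back to~\cite{RS}. The usual proof works for several families.

\begin{lem}
\label{Hitting}
Let $\FF_1,\dots,\FF_m$ be families of connected sets in a graph $G$, and fix a tree-decomposition of $G$. Then there are pairwise disjoint sets $F_1\in\FF_1,\dots,F_m\in\FF_m$, or for some $i$ there is a union of at most $m-1$ bags that meets every member of $\FF_i$.
\end{lem}

\begin{proof}
We use induction on $m$. We may assume that $m\geq 2$ and that each family is non-empty. Root the tree, and let the \emph{top} of a connected set be the node closest to the root whose bag meets it. Among the members of all the families, choose $F$ whose top $x$ is deepest; say $F\in\FF_m$. Every member of any family that meets $F$ also meets $B_x$. Delete the sets meeting $B_x$ from $\FF_1,\dots,\FF_{m-1}$ and apply induction. In the first outcome add $F$, and in the second add $B_x$.
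\end{proof}

The second lemma is standard; see~\cite{Grid} for a stronger version.

\begin{lem}
\label{Closure}
If $\tw(G)<t$ and $Y\subseteq V(G)$, then there is a set $W$ with $Y\subseteq W\subseteq V(G)$ and $|W|\leq 2t|Y|$ such that each component of $G-W$ has at most $2t$ neighbours in $W$.
\end{lem}

\begin{proof}
Take a rooted tree-decomposition with bags of size at most $t$. For each $y\in Y$ choose a node whose bag contains $y$. Closing this set of nodes under lowest common ancestors gives a set $U$ of at most $2|Y|$ nodes, and each component of the tree minus $U$ has at most two neighbours in $U$. Let $W$ be the union of the bags of $U$. The neighbours of any component of $G-W$ lie in at most two of these bags.
\end{proof}

\begin{lem}
\label{StarPath}
Let $m\in\NN$, and let $\FF$ be a family of at least $(3m)^m$ pairwise disjoint connected sets in a connected graph $G$. Then there are pairwise disjoint connected sets $A_1,\dots,A_m$, each containing a member of $\FF$, such that either:
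\begin{enumerate}[\textnormal{(}a\textnormal{)}]
\item some vertex outside $A_1\cup\dots\cup A_m$ has a neighbour in each $A_i$, or
\item $A_i$ is adjacent to $A_{i+1}$ for each $i<m$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a rooted spanning tree of $G$ in which each member of $\FF$ induces a subtree. Let $D_x$ consist of $x$ and its descendants, and let $a(x)$ be the number of members of $\FF$ contained in $D_x$. If some vertex has $m$ children $y$ with $a(y)\geq 1$, then (a) holds. Otherwise each non-leaf $x$ has a child $y$ with $a(y)\geq (a(x)-1)/m$, since at most one member of $\FF$ contains $x$. Following such children gives a path $P$ from the root $x_0$ to a leaf.

Suppose that $j<m$ and that $x_j\in V(P)$ satisfies $a(x_j)\geq(3m)^{m-j}$, as $x_0$ does. Let $x_{j+1}$ be the first vertex of $P$ after $x_j$ with $a(x_{j+1})\leq a(x_j)-2$. It exists because $a(x_j)\geq 3$ and $a$ is at most $1$ on leaves. Considering the parent of $x_{j+1}$ shows that $a(x_{j+1})\geq (a(x_j)-2)/m\geq (3m)^{m-j-1}$. At most one member of $\FF$ contains both $x_{j+1}$ and its parent, so $A_{j+1}:=D_{x_j}\setminus D_{x_{j+1}}$ contains a member of $\FF$. These sets satisfy (b).
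\end{proof}

The graph $H\boxtimes K_p$ has vertex set $V(H)\times\{1,\dots,p\}$, with distinct vertices adjacent whenever their first coordinates are equal or adjacent in $H$. A \defn{partition} $\PP$ of $G$ is a partition of $V(G)$ into non-empty \defn{parts}, and its \defn{width} is the largest size of a part. The \defn{quotient} $G/\PP$ has the parts as its vertices, two parts being joined if they are adjacent in $G$. We work with partitions throughout, which is justified as follows.

\begin{obs}[\cite{DJMMUW}]
\label{Product}
A graph $G$ is contained in $H\boxtimes K_p$ if and only if $G$ has a partition $\PP$ of width at most $p$ such that $G/\PP$ is contained in $H$.
\end{obs}

\section{\Large Proofs}
\label{Proofs}

The upper bound in Theorem~\ref{Main} comes from the following result.

\begin{thm}
\label{Precise}
For all $k,c,t\in\NN$ there exists $p\in\NN$ with the following property. If $\tw(G)<t$ and $G$ has no $\Gamma_{w,c}$ minor for any word $w$ of weight $k+1$, then $G$ has a partition $\PP$ of width at most $p$ with $\tw(G/\PP)\leq k-1$.
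\end{thm}

Until Theorem~\ref{Precise} is proved, fix $k,c,t$, a graph $G$ as in the statement, and a tree-decomposition of $G$ with bags of size at most $t$. Define, in this order,
\begin{align*}
q&:=2^{k+2t}, & \ell&:=qc, & M&:=(c^2+2\ell+1)^{k+1},\\
N&:=1+(\ell+1)M, & s&:=(qN)^{(qN+1)(\ell+1)}, & b&:=2ts,\\
N^*&:=b+N+tM, & m&:=(N^*+1)(c+1), & \alpha&:=2^b(3m)^m t,\\
\beta&:=2t(b+\alpha)(1+2^{k+b}Ns), & p&:=2ts(b+\beta).
\end{align*}
It matters that $s$ and $b$ do not depend on $N^*$.

For $S\subseteq V(G)$, a set is \defn{$S$-full} if it is a connected set in $G-S$ that contains a neighbour of every vertex of $S$. We now define \defn{$w$-witnesses} for $S$, and what it means for $S$ to be \defn{$w$-rich}. We start with words of one letter.
\begin{itemize}
\item A $1$-witness for $S$ is an $S$-full set.
\item A $2$-witness for $S$ is a union of pairwise disjoint $S$-full sets $F_0,\dots,F_c$, where $F_{i-1}$ is adjacent to $F_i$ for $1\leq i\leq c$.
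\end{itemize}
For $w\in\{1,2\}$, the set $S$ is $w$-rich if every set of at most $N^*$ vertices is disjoint from some $w$-witness for $S$. Let $R$ be the graph on $V(G)$ whose edges are the $1$-rich pairs. Longer words are handled recursively. For a non-empty word $u$:
\begin{itemize}
\item A $1u$-witness for $S$ is a set $\{x\}$ with $x\notin S$ such that $S\cup\{x\}$ is $u$-rich.
\item A $2u$-witness for $S$ is the vertex set of a path in $R-S$ with at most $\ell$ edges, such that $S\cup\{x,y\}$ is $u$-rich for at least $c$ edges $xy$ of the path.
\end{itemize}
For a word $w$ with at least two letters, $S$ is $w$-rich if every set of at most $N$ vertices is disjoint from some $w$-witness for $S$.

Let $G^+:=G\cup R$. Adding edges between highly connected pairs in this way is a familiar device; see~\cite{Bodlaender}.

\begin{lem}
\label{Basic}
Let $S$ be a $w$-rich set.
\begin{enumerate}[\textnormal{(}a\textnormal{)}]
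\item Every subset of $S$ is $w$-rich and $1$-rich. In particular, $S$ is a clique of $R$.
\item If $S$ meets a set $A$ with $|N_G(A)|\leq N^*$, then $S\subseteq A\cup N_G(A)$.
\end{enumerate}
Moreover, $\tw(G^+)<t$.
\end{lem}

\begin{proof}
By induction on the length of $w$, a $w$-witness for $S$ is a $w$-witness for each subset of $S$. So subsets of $S$ are $w$-rich. Every $2$-witness contains a $1$-witness, so $2$-rich sets are $1$-rich. If $w$ is $1u$ or $2u$ with $u$ non-empty, then some superset of $S$ is $u$-rich, and hence $1$-rich by induction. This proves (a).

For (b), take an $S$-full set $F$ disjoint from $N_G(A)$. Since $F$ contains a neighbour of a vertex of $A$ and is connected, $F\subseteq A$. Every vertex of $S$ has a neighbour in $F$, so (b) follows.

If two vertices $x,y$ share no bag, then they are separated in $G$ by a subset of a bag that contains neither of them. This subset meets every $\{x,y\}$-full set and has size at most $t\leq N^*$, so $xy\notin E(R)$. Hence our tree-decomposition of $G$ is also one of $G^+$.
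\end{proof}

The definition of richness does not require the witnesses at different levels of the recursion to be disjoint. The next lemma shows that rich sets nevertheless give minors.

\begin{lem}
\label{Embedding}
Let $\wt{w}\leq k+1$, and let $S$ be a $w$-rich set with $|S|\leq 1$. Then $G$ contains $c$ pairwise disjoint models of $\Gamma_{w,c}$ in which every branch set is $S$-full.
\end{lem}

\begin{proof}
We build a rooted forest whose nodes are called \emph{requests}. Each request has a label $(S',v)$, where $S'$ is a $v$-rich set, and each is either \emph{ordinary} or a \emph{link}. Links have $v=1$. We also maintain a vertex set $Z$ that contains $S'$ for every label $(S',v)$.

Start with $Z:=S$ and with $c$ ordinary requests labelled $(S,w)$. While some request $(S',v)$, where $v$ has at least two letters, has no witness assigned to it, assign it a $v$-witness for $S'$ disjoint from $Z$. Add this witness to $Z$, and give the request the following children.
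\begin{itemize}
\item Suppose that $v=1u$ and the witness is $\{x\}$. Create $c$ ordinary requests $(S'\cup\{x\},u)$, and one link $(S'\cup\{x\},1)$, which is \emph{owned} by $x$.
\item Suppose that $v=2u$ and the witness comes from a path $P$. Choose exactly $c$ edges $xy$ of $P$ for which $S'\cup\{x,y\}$ is $u$-rich, and call them \emph{special}. For each special edge $xy$, create $c$ ordinary requests $(S'\cup\{x,y\},u)$ and two links $(S'\cup\{x,y\},1)$. For each other edge $xy$ of $P$, create two links $(\{x,y\},1)$. In both cases, one of the two links is owned by $x$ and the other by $y$.
\end{itemize}
The labels of the links are valid by Lemma~\ref{Basic}(a). Each request has at most $c^2+2\ell$ children, and there are at most $k+1$ generations. So there are at most $M$ requests. Therefore $|Z|\leq 1+(\ell+1)M=N$ throughout, and the required witnesses exist.

When this process stops, each request $(S',v)$ without a witness has $v\in\{1,2\}$. Consider the family of all $v$-witnesses for $S'$ disjoint from $Z$. Its members are connected sets in $G$. Since $|Z|+tM\leq N^*$, no union of at most $M$ bags meets all of them. By Lemma~\ref{Hitting}, we can assign witnesses to all the remaining requests so that they are disjoint from $Z$ and from each other. For $x\in Z\setminus S$, let $\widehat{x}$ consist of $x$ and the witnesses of the links owned by $x$. The sets $\widehat{x}$ are connected and pairwise disjoint.

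We claim that for each ordinary request $(S',v)$, the union of the witnesses assigned to it and its descendants contains a model of $\Gamma_{v,c}$ whose branch sets are $S'$-full. This union is disjoint from $S'$, since each vertex of $S'$ lies in $S$ or in the witness of a proper ancestor. We use induction on the length of $v$. If $v$ has one letter, then the witness itself gives the model.

Let $v=1u$, with witness $\{x\}$. Then $\widehat{x}$ is $S'$-full. The $c$ ordinary children provide disjoint models of $\Gamma_{u,c}$, in which every branch set contains a neighbour of each vertex of $S'\cup\{x\}$. Together with $\widehat{x}$ they form the desired model.

Let $v=2u$, with path $P$. Deleting the special edges splits $P$ into subpaths $P_0,\dots,P_c$, in this order. Let $A_i$ be the union of the sets $\widehat{x}$ over $x\in V(P_i)$. The links ensure that $\widehat{x}$ is adjacent to $\widehat{y}$ for each edge $xy$ of $P$. So each $A_i$ is connected, and $A_{i-1}$ is adjacent to $A_i$. Each $P_i$ contains an end of a special edge, so $A_i$ is $S'$-full. For the special edge $xy$ between $P_{i-1}$ and $P_i$, the corresponding ordinary children provide $c$ models of $\Gamma_{u,c}$ whose branch sets are $(S'\cup\{x,y\})$-full. These branch sets are adjacent to both $A_{i-1}$ and $A_i$. Models coming from different children are disjoint from each other and from the sets $A_i$. This proves the claim, and applying it to the $c$ initial requests proves the lemma.
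\end{proof}

We construct the partition one part at a time. Let $\PP$ be a collection of pairwise disjoint non-empty vertex sets, still called parts, with union $D$. A \defn{region} is the vertex set of a component of $G-D$. A \defn{cell} is a part or a region, so the cells partition $V(G)$. Say that $\PP$ is \defn{good} if each part has at most $p$ vertices and the following hold.
\begin{enumerate}[(G1)]
\item For each region $C$, the set $N_G(C)$ has at most $b$ vertices and meets at most $k-1$ parts.
\item For each word $w$ with $\wt{w}\leq k+1$, every $w$-rich set meets at most $k-\wt{w}$ cells.
\item $G[D]/\PP$ has a tree-decomposition with bags of size at most $k$ such that, for each region $C$, some bag contains all the parts that meet $N_G(C)$.
\end{enumerate}
For $\wt{w}=k+1$, condition (G2) says that no set is $w$-rich, not even the empty set.

\begin{lem}
\label{Extension}
If $\PP$ is good and $C$ is a region, then there is a non-empty set $Q\subseteq C$ such that $\PP\cup\{Q\}$ is good.
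\end{lem}

\begin{proof}
Let $B:=N_G(C)$, so $|B|\leq b$. Until the last two paragraphs of the proof, parts and cells are those of $\PP$.

We first find a non-empty set $Y\subseteq C$ with $|Y|\leq\alpha$ such that
\begin{equation}
\label{Drop}
N_G(F) \text{ meets at most $k-2$ parts, for every connected set } F\subseteq C\setminus Y.
\end{equation}
If $B$ meets at most $k-2$ parts, then any one vertex of $C$ will do. So assume that $B$ meets exactly $k-1$ parts. Let $\FF$ be the family of connected sets $F\subseteq C$ such that $N_G(F)$ meets all of these parts. Suppose that $\FF$ has $2^b(3m)^m$ pairwise disjoint members. Then $(3m)^m$ of them have the same set $S$ of neighbours in $B$, and $S$ meets $k-1$ parts. Apply Lemma~\ref{StarPath} to these members in $G[C]$. The resulting sets $A_1,\dots,A_m$ are $S$-full.
\begin{itemize}
\item In outcome (a), there is a vertex $x\in C$ such that each $A_i$ is $(S\cup\{x\})$-full. Since $m>N^*$, the set $S\cup\{x\}$ is $1$-rich. But it meets $k$ cells.
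\item In outcome (b), grouping the sets $A_i$ into consecutive blocks of $c+1$ gives $N^*+1$ pairwise disjoint $2$-witnesses for $S$. So $S$ is $2$-rich. But it meets $k-1$ cells.
\end{itemize}
Both contradict (G2). By Lemma~\ref{Hitting}, some set $Y\subseteq C$ of at most $\alpha$ vertices meets every member of $\FF$. This set satisfies \eqref{Drop}, and it is non-empty because $C\in\FF$.

Next we identify the vertices that must not be separated. Call a set $S$ \emph{tight} if it meets $C$ and, for some word $w$, it is $w$-rich and meets exactly $k-\wt{w}$ cells. In this case $\wt{w}\leq k-1$. Also $S\subseteq B\cup C$ by Lemma~\ref{Basic}(b), so $S\cap B$ meets exactly $k-\wt{w}-1$ cells. Let $J$ be the graph on $C$ in which two vertices are adjacent if some tight set contains both. By Lemma~\ref{Basic}(a), $J$ is a subgraph of $R$. For each edge $xy$ of $J$, fix one such tight set $S$ and a corresponding word $w$, and call $(S\cap B,w)$ the \emph{type} of $xy$. If $xy$ has type $(S_0,w)$, then $S_0\cup\{x,y\}$ is $w$-rich. The graph $J$ has the following two properties.
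\begin{enumerate}[(J1)]
\item Each vertex $x$ is incident with at most $N$ edges of any one type $(S_0,w)$. Otherwise $S_0\cup\{x\}$ has $N+1$ disjoint $1w$-witnesses, and so is $1w$-rich. It meets $k-\wt{w}>k-\wt{1w}$ cells, contrary to (G2).
\item For any type $(S_0,w)$, there are at most $N$ pairwise disjoint paths in $J$ that each have $\ell$ edges, at least $c$ of which have this type. Otherwise $S_0$ is $2w$-rich. It meets $k-\wt{w}-1>k-\wt{2w}$ cells, contrary to (G2).
\end{enumerate}
There are fewer than $2^k$ words of weight at most $k-1$. So there are at most $2^{k+b}$ types, and $J$ has maximum degree at most $2^{k+b}N$ by (J1).

Apply Lemma~\ref{Closure} to $G^+$ and $B\cup Y$, obtaining a set $W_1$ with $|W_1|\leq 2t(b+\alpha)$. We show that every component $K$ of $J-W_1$ has at most $s$ vertices. Since $J\subseteq G^+$, some component $K'$ of $G^+-W_1$ contains $K$. If an edge $xy$ of $K$ has type $(S_0,w)$, then each vertex of $S_0$ lies in $W_1$ and is adjacent to $x$ in $G^+$, by Lemma~\ref{Basic}(a). So $S_0$ is a subset of the at most $2t$ neighbours of $K'$ in $W_1$. Hence at most $2^{k+2t}=q$ types appear in $K$, and $K$ has maximum degree at most $qN$ by (J1). Suppose that $K$ has a path on $(qN+1)(\ell+1)$ vertices. Split it into $qN+1$ disjoint paths with $\ell=qc$ edges each. Each of them has $c$ edges of a common type, and this type is the same for $N+1$ of them, contrary to (J2). These bounds on the degrees and on the path lengths give $|V(K)|\leq s$.

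Let $Q_1$ be the union of the vertex sets of the components of $J$ that meet $W_1$. Then $Y\subseteq Q_1$. Each vertex of $Q_1\setminus W_1$ lies in a component of $J-W_1$ with a neighbour in $W_1$ in the graph $J$. Thus
\[
|Q_1|\leq |W_1|\,(1+2^{k+b}Ns)\leq\beta.
\]
Every other component of $J$ is a component of $J-W_1$, and so has at most $s$ vertices. Let $G'$ be obtained from $G^+[B\cup C]$ by contracting each of these other components to a vertex. Then $\tw(G')<t$, and each vertex of $G'$ is the image of at most $s$ vertices of $G$. Apply Lemma~\ref{Closure} to $G'$ and $B\cup Q_1$, obtaining a set $W_2$. Let $Q$ be the set of vertices of $C$ whose images lie in $W_2$. Then $Y\subseteq Q_1\subseteq Q$, the set $Q$ is a union of components of $J$, and $|Q|\leq 2ts(b+\beta)=p$.

It remains to check that $\PP\cup\{Q\}$ is good. The regions other than $C$ are unchanged, and are not adjacent to $Q$. Let $C'$ be a new region, that is, the vertex set of a component of $G[C\setminus Q]$. The image of $C'$ is a connected set in $G'-W_2$. Since $N_G(C')\subseteq B\cup Q$, the image of each vertex of $N_G(C')$ is one of the at most $2t$ neighbours in $W_2$ of the corresponding component of $G'-W_2$. So $|N_G(C')|\leq 2ts=b$. By \eqref{Drop}, $N_G(C')$ meets at most $k-2$ parts other than $Q$. This proves (G1). For (G3), take a bag containing all the parts that meet $B$, and attach to it a new leaf whose bag consists of these parts and $Q$. The new bag has size at most $k$, and it contains all the parts meeting $N_G(C')$ for each new region $C'$.

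Finally, let $S$ be $w$-rich, where $\wt{w}\leq k+1$. By Lemma~\ref{Basic}(b) and (G1), the set $S$ meets at most one new region. So the number of cells that meet $S$ increases by at most $1$, and increases only if $S$ meets both $Q$ and $C\setminus Q$. If $S$ is tight, then $S\cap C$ is a clique of $J$, so this does not happen. If $S$ meets $C$ and is not tight, then it previously met at most $k-\wt{w}-1$ cells. Hence (G2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Precise}]
We check that the empty collection is good. Its regions are the components of $G$, so (G1) holds, and (G3) holds with one empty bag. Let $S$ be $w$-rich with $\wt{w}\leq k+1$. If $\wt{w}=k+1$, then $\emptyset$ is $w$-rich, and Lemma~\ref{Embedding} gives a $\Gamma_{w,c}$ minor. If $\wt{w}=k$ and $x\in S$, then $\{x\}$ is $w$-rich, and Lemma~\ref{Embedding} gives a $\Gamma_{1w,c}$ minor. Both are excluded. So either $S=\emptyset$ and $\wt{w}\leq k$, or $\wt{w}\leq k-1$. As $S$ meets at most one component of $G$ by Lemma~\ref{Basic}(b), condition (G2) holds.

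Now apply Lemma~\ref{Extension} until no region remains. The result is a partition $\PP$ of $G$ of width at most $p$, and $\tw(G/\PP)\leq k-1$ by (G3).
\end{proof}

We now deduce the results stated in Section~\ref{Introduction}.

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $k:=\lambda(\GG)$. There are finitely many words of weight $k+1$, and $\Gamma_{w,c}$ is contained in $\Gamma_{w,c+1}$. So there is one value of $c$ such that $\Gamma_{w,c}\notin\GG$ for all such words $w$. Theorem~\ref{Precise} and Observation~\ref{Product} give $\utw(\GG)\leq k-1$.

Conversely, let $w$ be a word of weight $k$ with $\Gamma_{w,c}\in\GG$ for every $c$. All these graphs have treewidth $k-1$. Given any function $f$, put $p:=f(k-1)$. If $\Gamma_{w,2p}$ is contained in $H\boxtimes K_p$, then $H$ contains $K_k$ by Proposition~\ref{LowerBound} and Observation~\ref{Product}. So $\utw(\GG)\geq k-1$.
\end{proof}

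Theorem~\ref{OneMinor} follows from Theorem~\ref{Main} and the next lemma, which shows that $\Gamma_{w,c}\in\GG_X$ for every $c$ if and only if $X$ is not contained in $\Gamma_{w,n}$.

\begin{lem}
Let $c,n\in\NN$ and let $w$ be a possibly empty word. Every minor $X$ of $\Gamma_{w,c}$ with at most $n$ vertices is contained in $\Gamma_{w,n}$.
\end{lem}

\begin{proof}
We use induction on the length of $w$, the empty word being trivial. Write $w=1u$ or $w=2u$, and fix a model of $X$. Call a vertex of $X$ \emph{spinal} if its branch set meets the spine. Every other branch set lies within one of the copies of $\Gamma_{u,c}$. Grouping the non-spinal vertices by their copies gives at most $n$ pairwise non-adjacent groups. By induction, each group induces a graph contained in $\Gamma_{u,n}$. If $w=1u$, then there is at most one spinal vertex, and we are done.

Let $w=2u$. Each spinal branch set meets the spine in a subpath, since the inner vertices of the spine are cut-vertices. Let $v_1,\dots,v_r$ be the spinal vertices in the order of these subpaths. A spinal branch set that meets, or is adjacent to, a copy of $\Gamma_{u,c}$ attached to the edge $e$ contains an end of $e$. So spinal vertices are adjacent in $X$ only if they are consecutive. Likewise, each group has at most two spinal neighbours, and if it has two then they are consecutive. Map $v_1,\dots,v_r$ to the first $r$ vertices of the spine of $\Gamma_{w,n}$, and map each group into its own copy of $\Gamma_{u,n}$, attached to a spine edge that covers its spinal neighbours.
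\end{proof}

\begin{proof}[Proof of Corollary~\ref{ApexTree}]
Let $c:=|V(T)|$. For $\wt{w}\geq 2$, the graph $\Gamma_{w,c}$ contains $K_1\vee\Gamma_{w',c}$, where $w'$ is obtained from $w$ by deleting an initial $1$ or by changing an initial $2$ to $1$. So if $\wt{w}\geq 2h+a+1$, then $\Gamma_{w,c}$ contains $K_a\vee\Gamma_{u,c}$ for some word $u$ with $\wt{u}\geq 2h+1$. This word has at least $h+1$ letters, so $\Gamma_{u,c}$ contains the complete $c$-ary tree of radius $h$, and hence contains $T$. Thus $\lambda(\GG_{K_a\vee T})\leq 2h+a$.

For the converse, let $w_a$ consist of $a$ letters $1$ followed by $h$ letters $2$, and let $X_a:=K_a\vee T_{h,3}$. It suffices to show that $X_a$ is not a minor of $\Gamma_{w_a,c}$ for any $c$. For $a=0$ this is shown in the proof of \cite[Proposition~3]{Tree}, whose $T_{h,3}$-minor-free graphs contain $\Gamma_{w_0,c}$. Suppose that $a\geq 1$ and that $X_a$ is a minor of $\Gamma_{w_a,c}$. Then for some vertex $v$, the graph $X_a-v$ is a minor of a disjoint union of copies of $\Gamma_{w_{a-1},c}$. Now $X_a-v$ contains the connected graph $X_{a-1}$, because a dominant vertex can take the place of $v$. So $X_{a-1}$ is a minor of $\Gamma_{w_{a-1},c}$, which is impossible by induction. The result follows from Theorem~\ref{Main}.
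\end{proof}

\begin{proof}[Proof of Corollary~\ref{Colouring}]
Apply Proposition~\ref{LowerBound} to the partition into monochromatic components. Adjacent vertices in distinct parts have distinct colours, so $\chi_\star(\GG)\geq\lambda(\GG)$. If some planar graph is not in $\GG$, then $\GG$ has bounded treewidth~\cite{RS}. By Theorem~\ref{Main}, there is then a constant $p$ such that each $G\in\GG$ has a partition $\PP$ of width at most $p$ with $\tw(G/\PP)\leq\lambda(\GG)-1$. A proper $\lambda(\GG)$-colouring of $G/\PP$ gives a colouring of $G$ in which each monochromatic component lies within a part. This proves (a).

The five words in (b) are all the words of weight $4$. For any word $w$ of larger weight, $\Gamma_{w,c}$ contains one of the five graphs. So the condition in (b) says that $\lambda(\GG)\leq 3$, and it is necessary by (a). Each block of $\Gamma_{22,c}$ is obtained from a disjoint union of paths by adding two dominant vertices, so $\Gamma_{22,c}$ is planar. Hence the condition is also sufficient by (a).
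\end{proof}

For completeness, we finish with the lower bound argument from~\cite{NSSW,Tree}.

\begin{proof}[Proof of Proposition~\ref{LowerBound}]
We use induction on the length of $w$, starting from the empty word and the empty clique. Let $w=iu$, where $i\in\{1,2\}$. The spine contains a clique $K$ of size $i$ whose vertices lie in distinct parts: this is trivial if $i=1$, and if $i=2$ then the spine is a path with more than $p$ vertices. The parts meeting $K$ contain at most $2p-2$ further vertices. So they avoid one of the $2p$ copies of $\Gamma_{u,2p}$ that are complete to $K$. By induction, this copy has a clique meeting $\wt{u}$ parts. Its union with $K$ is a clique meeting $\wt{u}+i=\wt{w}$ parts.
\end{proof}

{\fontsize{10pt}{11pt}\selectfont
}

\end{document}
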